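# On the infinite families of convex polytopes with regular 2-faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex polytope is regular-faced if all its two-dimensional faces are regular polygons. By a recent theorem of Self, such a polytope with a sufficiently large $n$-gonal face belongs to a family, indexed by $n$, which generalizes the prisms and antiprisms. We show that in each dimension $d$ there is a least integer $M_d$ from which on every family has a member, and that $M_d$ is at least doubly exponential in $d$. Consequently, regular-faced polytopes with unit edges can have doubly exponentially small width. We also determine, asymptotically and with the exact constant, the number of regular-faced $d$-polytopes with at most $x$ vertices.

## 1. Introduction

By a *polytope* we mean a convex polytope in a Euclidean space, considered up to congruence. We call it *regular-faced* if its edges have length $1$ and its $2$-faces are regular polygons. A *layering* of a regular-faced polytope $S$ is an affine function $\chi$ on its affine hull with values in $\{0,1\}$ at the vertices. The *height* of $(S,\chi)$ is $h:=1/|\nabla\chi|\in(0,\infty]$. For $n\ge3$ we define
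$$c_n:=\frac1{2\cos(\pi/2n)},$$
a sequence which decreases to $1/2$.

Suppose $h>c_n$. We can move the two layers closer together and replace each vertex by a regular $n$-gon, turning the polygons of one layer through $\pi/n$. This gives a regular-faced polytope $W(S,\chi;n)$ of dimension $\dim S+2$ (cf. Section 2). A segment gives the prisms and the antiprisms. Every pair with $h>1/2$ thus determines an infinite *family*, which *starts* at the least $n\ge3$ with $c_n<h$. For $d\ge2$ we define
$$M_d:=\sup\{\,n : \text{some family of } d\text{-polytopes starts at } n\,\}.$$

In dimension three, only finitely many regular-faced polytopes are neither prisms nor antiprisms [3], and these were listed by Johnson [4] and Zalgaller [8]. Four-dimensional examples with two layers were studied by Klitzing [5]. In [6], Self proved that in each dimension there is a cutoff $N_d$ beyond which a polygonal face forces a Cartesian or twisted polygon product, and that only finitely many exceptions remain. He showed that $N_d$ grows at least like $\sqrt d$, and asked whether $N_d=O(\sqrt d)$.

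The cutoff tells us when the exceptions have ended. For the list of polytopes with an $n$-gonal face to be independent of $n$, all the families must also have started. Since there are infinitely many families when $d\ge4$, we are led to ask:

**Question.** Is $M_d$ finite, and is it bounded by a polynomial in $d$?

The first goal of this paper is to answer this question. We prove that $M_d$ is finite (Theorem 5.1), and that
$$\log_2 M_d\ \ge\ (3/2)^{\,d/3-O(\sqrt d)}$$
(Theorem 6.2). The second goal is to count the regular-faced $d$-polytopes with at most $x$ vertices (Theorem 7.1).

We briefly describe the argument. Polygons can be attached along several layerings at once. For a simplex, the resulting polytope exists exactly when a sum of terms $\sec(\pi/n_i)$ stays below a given bound. We choose the $n_i$ greedily, as in Sylvester's expansion into unit fractions [7]. Each step costs three dimensions and raises the size of the next polygon roughly to the power $3/2$.

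We should be clear about the scope of these results. The structure theorem of Sections 3 and 4 is in substance Self's, and we claim no novelty for it. We include a proof because we need a particular form with several parameters. We do not settle his question about $N_d$. The question answered here is a companion to it, which we have not seen posed elsewhere.

We expect the order of our lower bound to be correct:

**Conjecture.** $\log\log M_d=O(d)$.

## 2. Preliminary definitions, results and notation

For a polytope $P$ and a vector $\nu$, let $P^\nu$ be the face on which $\langle\nu,\cdot\rangle$ is maximal. For a nonempty face $\sigma$, let $\operatorname{lin}\sigma$ be its space of directions and $C(P,\sigma)$ the tangent cone of $P$ along $\sigma$. This cone is generated by $\operatorname{lin}\sigma$ and the faces that *cover* $\sigma$, i.e., contain it and have one dimension more. We call $P$ *$K$-bounded* if its $2$-faces have at most $K$ sides.

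We use two classical results.

- **(J)** Apart from prisms and antiprisms, there are finitely many regular-faced $3$-polytopes, and they are all $10$-bounded [3, 4, 8].
- **(C)** Two polytopes of dimension at least three, both Euclidean or both in an open hemisphere, are congruent if they have a combinatorial equivalence which is induced on each facet by an isometry [1, §3.6].

For $j\in\{0,1\}$ we define
$$X_n^j:=\left\{\frac{e^{i\pi(2k+j)/n}}{2\sin(\pi/n)}: k\in\mathbb Z\right\}\subset\mathbb C .$$
Each set is the vertex set of a regular $n$-gon of side $1$. Their union is the vertex set of a regular $2n$-gon of side $c_n$.

Let $u\ne0$, and let $Y^j\subseteq X_n^j$ be the set of maximizers of $\langle u,\cdot\rangle$. All these points lie within an angle $\pi/n$ of $u$. Hence:

$(*)$ Each point of $Y^0$ is at distance $c_n$ from each point of $Y^1$, and at most one of these sets has two points.

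A *datum* $D=(S,\chi_1,\dots,\chi_r)$ is a regular-faced polytope with $r\ge0$ layerings. Write $\chi_i'$ for the linear part of $\chi_i$. For $\mathbf n=(n_1,\dots,n_r)$ with all $n_i\geq3$, we define quadratic forms on $\operatorname{lin}S$ by
$$q_{\mathbf n}(x):=|x|^2-\sum_i c_{n_i}^2\chi_i'(x)^2,\qquad q_\infty(x):=|x|^2-\tfrac14\sum_i\chi_i'(x)^2 .$$
If $q_{\mathbf n}$ is positive definite, choose an affine bijection $T$ onto a Euclidean space with $|Tx-Ty|^2=q_{\mathbf n}(x-y)$. We then define
$$W(D;\mathbf n):=\operatorname{conv}\bigcup_{s\in\operatorname{vert}S}\{Ts\}\times X_{n_1}^{\chi_1(s)}\times\dots\times X_{n_r}^{\chi_r(s)} .$$

**Proposition 2.1.** *The polytope $W(D;\mathbf n)$ is regular-faced. It has dimension $\dim S+2r$ and has $n_1\cdots n_r\,|\operatorname{vert}S|$ vertices. Each $2$-face is a triangle, a square, a copy of a $2$-face of $S$, or an $n_i$-gon parallel to the $i$th factor $\mathbb C$.*

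*Proof.* The fibre over each vertex $Ts$ of $TS$ is a product of polygons. This gives the dimension and the vertices.

Consider the face $G$ in direction $(\eta,u_1,\dots,u_r)$, and let $Y_i^j$ be the set of maximizers of $u_i$ on $X_{n_i}^j$. The maximum of the functional over the fibre of $s$ is an affine function of $s$, because each $\chi_i$ is affine and takes only the values $0$ and $1$. So there is a face $S'$ of $S$ with
$$\operatorname{vert}G=\bigcup_{s\in \operatorname{vert}S'}\{Ts\}\times\prod_iY_i^{\chi_i(s)}.$$

If all the sets $Y_i^j$ that occur are singletons, then $G$ is congruent to $S'$ by $(*)$. If $S'$ is a point, then $G$ is a product of faces of regular polygons.

In the remaining case with $\dim G\le2$, the face $S'$ is an edge $st$. Exactly one of the sets $Y_i^j$ that occur is not a singleton, and it is a pair of consecutive vertices. By $(*)$, the face $G$ is then a unit square if $\chi_i(s)=\chi_i(t)$, and a unit triangle otherwise. ∎

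A further layering $\psi$ of $S$ induces a layering of $W(D;\mathbf n)$, with value $\psi(s)$ over $Ts$. Its height $h$ satisfies
$$h^2=\inf\{q_{\mathbf n}(x):\psi'(x)=1\}.\tag{2.1}$$

## 3. Polytopes whose polygons are bounded

We call a face $\tau$ of $P$ *$\gamma$-sharp* if there is a unit vector $\ell\perp\operatorname{lin}\tau$ with
$$\langle\ell,y\rangle\ge\gamma\operatorname{dist}(y,\operatorname{lin}\tau)\qquad\text{for all }y\in C(P,\tau).$$

**Proposition 3.1.** *Let $d$ and $K$ be given.*

1. *There are finitely many $K$-bounded regular-faced $d$-polytopes.*
2. *There is $\gamma=\gamma(d,K)\in(0,1]$ with the following property. A face of codimension at least $3$ in a regular-faced $d$-polytope is $\gamma$-sharp whenever all facets containing it are $K$-bounded.*

*Proof.* We use induction on $d$, the case $d\le2$ being clear.

We prove (2). The link of a face of codimension $k$ is a spherical $(k-1)$-polytope in an open hemisphere. By (1) in dimension $d-1$, its facets come from a finite list. Their total volume is at most that of a great sphere, so their number is bounded. For $k\ge4$ there are therefore finitely many links, by (C).

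For $k=3$ the perimeter $L$ of the link takes finitely many values, all less than $2\pi$. Let $a,b$ divide the boundary into two halves, let $\delta$ be their spherical distance, and put $\ell=(a+b)/|a+b|$. A boundary point $y$ at distances $\alpha,\beta$ from $a,b$ has $\alpha+\beta\le L/2$ and $|\alpha-\beta|\le\delta$. Therefore
$$\langle\ell,y\rangle=\frac{\cos\frac{\alpha+\beta}2\cos\frac{\alpha-\beta}2}{\cos(\delta/2)}\ge\cos\frac L4>0,$$
which establishes (2).

We prove (1). By (2), the normal cone of each vertex contains a spherical cap of radius $\arcsin\gamma$. These cones have disjoint interiors, so the number of vertices is bounded. Now (C) applies. ∎

## 4. The structure theorem

Let $E$ be a two-dimensional subspace. A finite set is *$n$-wound about $E$* if, after a translation and an isometric identification of $E$ with $\mathbb C$, it equals
$$(X_n^0\times A)\cup(X_n^1\times B)\subset E\oplus E^\perp .$$
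Here $A$ and $B$ are disjoint, and $A\cup B$ is in convex position. We call the $n$-gons over the points of $A\cup B$ the *$E$-fibres*. A polytope is wound if its vertex set is, and its $E$-fibres are then faces.

**Lemma 4.1.** *In a polytope wound about $E$, a $2$-face $G$ with more than eight sides is an $E$-fibre or is orthogonal to $E$.*

*Proof.* Let $G$ be the face in direction $(u,\eta)\in E\oplus E^\perp$. If $u=0$, then $G$ contains a fibre and hence equals it. Otherwise the $E$-coordinates of its vertices take at most three values, by $(*)$. So three vertices have the same $E$-coordinate, and these span the plane of $G$. ∎

**Theorem 4.2** (cf. [6]). *For every $d$ there is $K_d\ge10$ with the following property. If a regular-faced polytope of dimension at most $d$ has an $n$-gonal face parallel to $E$, with $n>K_d$, then it is $n$-wound about $E$.*

By (J), we may take $K_d=10$ for $d\le3$. Until the proof is complete, we let $d\ge4$, assume that $K_{d-1}$ exists, and let $P\subset\mathbb R^d$ be a regular-faced $d$-polytope.

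Given $K\ge K_{d-1}$, we call a plane *large* if it is parallel to a $2$-face with more than $K$ sides. For a large plane $E$, an *$E$-facet* is a facet parallel to $E$. We write $V_E$ for the set of all vertices of $E$-facets.

**Lemma 4.3.** *Let $P$ have an $n$-gonal face parallel to $E$, with $n>K$. Then every $E$-facet is $n$-wound about $E$, and so is $V_E$.*

*Proof.* Let $Q$ be the projection of $P$ to $E^\perp$, so that $\dim Q\ge2$. The $E$-facets are preimages of facets of $Q$. A facet containing the given $n$-gon is $n$-wound, by induction.

Suppose the preimage of a facet $Q'$ of $Q$ is an $n$-wound facet, and let $Q''$ be adjacent to $Q'$. The preimage of a common vertex is an $n$-gonal face parallel to $E$. So the preimage of $Q''$ has dimension $d-1$, and it is $n$-wound by induction. By connectivity this holds for all facets of $Q$.

Each edge of $Q$ lies in a facet. The polygons over its endpoints are therefore coaxial, and are either aligned or turned through $\pi/n$. Since the graph of $Q$ is connected, $V_E$ is $n$-wound. ∎

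In particular, a large plane determines $n$. Also, for $0\ne\nu\perp E$, the vertex set of $P^\nu$ is a union of $E$-fibres.

**Lemma 4.4.** *Let $d\ge5$, and let $E\ne E'$ be large. Then $E\perp E'$. Moreover, there is $j\in\{0,1\}$ so that every point of $X_n^j$ is the $E$-coordinate of an $E'$-fibre with vertices in $V_E$.*

*Proof.* Choose $\nu\ne0$ orthogonal to $E+E'$. The face $P^\nu$ is wound about $E$ and contains an $E'$-fibre $G$. By Lemma 4.1, $E\perp E'$. Rotation through $2\pi/n$ in $E$ preserves $P^\nu$, and the images of $G$ are the required fibres. ∎

For a face $\sigma$, let $\mathcal E(\sigma)$ be the set of large planes $E$ for which $\sigma$ lies in an $E$-facet. We call $\sigma$ *short* if, for each $E\in\mathcal E(\sigma)$, the $E$-coordinates of its vertices lie in a pair of consecutive vertices of the $2n$-gon $X_n^0\cup X_n^1$. Vertices are short. By $(*)$, a face for which this condition fails at $E$ contains an edge of an $E$-fibre.

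**Lemma 4.5.** *Let $d\ge5$, let $\sigma$ be short, and let $E\in\mathcal E(\sigma)$. If some large plane $E'$ is not in $\mathcal E(\sigma)$, then $\sigma$ is covered by a short proper face $\tau$ with $\mathcal E(\tau)\subseteq\mathcal E(\sigma)\setminus\{E\}$.*

*Proof.* Let $u\in E$ bisect the pair of consecutive vertices belonging to $\sigma$. On $\sigma$ the functional $\langle u,\cdot\rangle$ is constant, equal to its maximum $m$ over $V_E$.

Suppose $m$ were also the maximum over $P$. By Lemma 4.4, the proper face $P^u$ would contain both $\sigma$ and an $E'$-fibre. This contradicts $E'\notin\mathcal E(\sigma)$.

Hence some cover $\tau$ of $\sigma$ has a vertex at which $\langle u,\cdot\rangle>m$. This vertex is not in $V_E$, so $E\notin\mathcal E(\tau)$. The face $\tau$ is proper, since $\sigma$ is a proper face of an $E$-facet.

Suppose $\tau$ contains an edge, of direction $e$, of an $H$-fibre with $H\in\mathcal E(\tau)$. The projection of $\operatorname{lin}\sigma$ to $H$ lies in a line parallel to a side of the doubled polygon, and no such side is parallel to a side of a fibre. So $\operatorname{lin}\tau=\operatorname{lin}\sigma+\mathbb Re$. As $u\perp H$, the functional $\langle u,\cdot\rangle$ is then constant on $\tau$, a contradiction. Hence $\tau$ is short. ∎

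*Proof of Theorem 4.2 for $d\ge5$.* Let $v$ be a vertex of a regular $n$-gon of side $1$, with unit tangent $f$ at $v$, and let $|w-v|\le1$. The vectors from $w$ to the two vertices $\lfloor\sqrt n\rfloor$ steps away from $v$ are positive multiples of $f+z$ and $-f+z$, where $|z|\to0$ uniformly as $n\to\infty$. Choose $\mu(K)>K$ so that
$$|z|<\frac{\gamma(d,K)}{2\sqrt d}\qquad\text{whenever }n>\mu(K).$$

Put $L_0:=K_{d-1}$, $L_{j+1}:=\mu(L_j)$ and $K_d:=L_{\lfloor d/2\rfloor+1}$. By Lemma 4.4, at most $d/2$ polygon sizes of $P$ exceed $L_0$. So there is $j\le d/2$ for which no size lies in $(L_j,L_{j+1}]$. We take $K=L_j$ and $\gamma=\gamma(d,K)$.

Let $E$ be large, and suppose $V_E\ne\operatorname{vert}P$. There is an edge $vw$ with $v\in V_E$ and $w\notin V_E$. Put $s:=|\mathcal E(w)|$, so that $s\le d/2-1$. Applying Lemma 4.5 at most $s$ times, we obtain a face $\tau\ni w$ with $\dim\tau\le s$ and $\mathcal E(\tau)=\emptyset$. By Proposition 3.1, $\tau$ is $\gamma$-sharp.

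Each of the $s+1$ orthogonal planes in $\mathcal E(w)\cup\{E\}$ has a fibre with a vertex within distance $1$ of $w$. The corresponding tangents are orthonormal, so one of them satisfies $\operatorname{dist}(f,\operatorname{lin}\tau)\ge d^{-1/2}$. Both vectors $\pm f+z$ lie in $C(P,\tau)$. Adding their sharpness inequalities gives $|z|\ge\gamma(d^{-1/2}-|z|)$, contrary to the choice of $\mu$.

Thus $V_E=\operatorname{vert}P$, and Lemma 4.3 applies. ∎

*Proof of Theorem 4.2 for $d=4$.* The solid angles of the $n$-gonal prism and antiprism tend to $\pi$. By (J), the solid angles of all regular-faced $3$-polytopes therefore have a lower bound $\omega>0$. Fix $K\ge10$ so that the prism and antiprism have solid angle greater than $\pi-\omega/4$ for $n>K$. The solid angles of the facets at a vertex of $P$ sum to at most $4\pi$.

Suppose first that a vertex $v$ lies on two polygons with more than $K$ sides, parallel to $E$ and $E'$. Then $v$ lies in two $E$-facets and two $E'$-facets. These four are distinct by (J), and they leave no room for a fifth. Each edge at $v$ lies in at least three facets, and hence in one of each kind. So every neighbour of $v$ lies on two such polygons, parallel to the same planes. By connectivity, $V_E=V_{E'}=\operatorname{vert}P$, and there is no other large plane.

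Suppose now that each vertex lies on at most one such polygon. Let $v\in V_E$, let its fibre be an $n$-gon, and let $p,p'$ be the unit vectors along the two edges of the fibre at $v$. Then $|p+p'|=\delta:=2\sin(\pi/n)$.

Assume that an edge at $v$, with unit vector $x$, lies in no $E$-facet. By (J), all facets containing it are $K$-bounded, so it is $\gamma$-sharp, with vector $\ell$. Put $\beta:=\frac12\gamma\sin(2\pi/K)$. In the vertex figure at $v$, the functional $\langle\ell-\beta x,\cdot\rangle$ is negative at $x$ and positive at all neighbours of $x$. The vertices of a polytope in an open half-space induce a connected graph, so this functional is nonnegative at $p$ and $p'$.

The numbers $\langle\ell,p\rangle$ and $\langle\ell,p'\rangle$ are nonnegative, with sum at most $\delta$. It follows that
$$\operatorname{dist}(p,\mathbb Rx)\le\delta/\gamma,\qquad \langle x,p\rangle\le\delta/\beta,\qquad \langle x,p\rangle\ge-\delta-\langle x,p'\rangle\ge-\delta-\delta/\beta .$$
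For large $n$ this contradicts $|p|=1$. So all neighbours of $v$ lie in $V_E$, and again $V_E=\operatorname{vert}P$. ∎

We will use Theorem 4.2 in the following form.

**Theorem 4.6.** *For every $d$ there is a finite set $\mathcal D_d$ of data with $\dim S+2r=d$ and $q_\infty$ positive definite, so that every regular-faced $d$-polytope equals $W(D;\mathbf n)$ for some $D\in\mathcal D_d$ and some $\mathbf n$ with all $n_i>10$.*

*Proof.* Let $\mathcal D(K)$ be the set of data with $S$ $K$-bounded, $\dim S\le d$, $r\le d/2$ and $q_\infty$ positive definite. It is finite by Proposition 3.1. Choose $\mu(K)>K$ so that, for each of these data, $q_{\mathbf n}$ is positive definite whenever all $n_i>\mu(K)$. Put $L_0:=K_d$ and $L_{j+1}:=\mu(L_j)$.

By Theorem 4.2 and Lemma 4.1, the planes of the polygons of $P$ with more than $L_0$ sides are mutually orthogonal, and each carries one polygon size. Choose $j\le d/2$ so that no size lies in $(L_j,L_{j+1}]$. Let $E_1,\dots,E_r$ be the planes with sizes $n_i>L_j$. The polytope $P$ is wound about each of them.

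In $E_i$ choose consecutive points $a_i^0\in X_{n_i}^0$ and $a_i^1\in X_{n_i}^1$, with bisector $u_i$. The face $S:=P^{u_1+\dots+u_r}$ contains exactly one vertex from each orbit of the rotations in $E_1,\dots,E_r$. On $S$ the $E_i$-coordinate equals $a_i^0+\chi_i\,(a_i^1-a_i^0)$ for a layering $\chi_i$. In particular, $S$ is $L_j$-bounded.

Let $T$ be the orthogonal projection along $E_1+\dots+E_r$. Then $q_{\mathbf n}(x)=|Tx|^2\ge0$. Since all $c_{n_i}>1/2$, the form $q_\infty$ is positive definite. So the datum lies in $\mathcal D(L_j)$, and $q_{\mathbf n}$ is positive definite by the choice of $\mu$. Hence $P=W(D;\mathbf n)$. ∎

## 5. The number $M_d$ is finite

Multiplying $S$ by a unit segment preserves the height of a layering. Hence $M_d\le M_{d+1}$.

**Theorem 5.1.** *In each dimension, the heights of layerings of regular-faced polytopes contain no infinite strictly decreasing sequence. Consequently, $M_d<\infty$ for every $d\ge2$.*

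*Proof.* Suppose there is such a sequence. By Theorem 4.6 we may assume that its polytopes are $W(D;\mathbf n^{(j)})$ for a single datum $D$. Passing to a subsequence, as in Dickson's lemma [2], we may assume that every coordinate of $\mathbf n^{(j)}$ is nondecreasing in $j$.

An affine function with at most two values on the vertices of a regular $n$-gon, where $n\ge5$, is constant on that polygon. So each of the given layerings is induced by a layering $\psi$ of the polytope $S$ of $D$. There are finitely many of these, and we may assume that $\psi$ does not depend on $j$.

The forms $q_{\mathbf n^{(j)}}$ are nondecreasing in $j$. By (2.1), so are the heights, a contradiction.

It follows that in dimension $d-2$ there is a least height $h_0>1/2$. Every family of $d$-polytopes has started once $c_n<h_0$. ∎

**Corollary 5.2.** *Let $n>\max\{K_d,M_{d+1}\}$. Then every family of $d$-polytopes has an $n$th member, and these members are exactly the regular-faced $d$-polytopes with an $n$-gonal face.*

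*Proof.* The first assertion holds since $n>M_d$. A polytope $P$ with an $n$-gonal face is $n$-wound, by Theorem 4.2. Construct $(S,\chi)$ from this one plane as in the proof of Theorem 4.6. Then $q_n\ge0$, so the height satisfies $h\ge c_n>1/2$. Since $\dim S\le d-1$ and $n>M_{d+1}$, we have $h>c_n$. Hence $P=W(S,\chi;n)$. ∎

## 6. A doubly exponential lower bound for $M_d$

Let $k\ge1$ and $b\ge0$. Let $\Delta$ be the regular simplex of side $1$ with barycentric coordinates $x_0,\dots,x_{k+b}$. Each coordinate is a layering. We consider the datum
$$D_{k,b}:=(\Delta,x_0,x_0,x_1,\dots,x_k),$$
in which $x_0$ occurs twice, and we define $g(n):=\sec(\pi/n)-1$.

**Proposition 6.1.** *For the datum $D_{k,b}$ and $\mathbf n=(m,m,n_1,\dots,n_k)$, the form $q_{\mathbf n}$ is positive definite if and only if*
$$\sum_{i=1}^k g(n_i)<\cot^2\frac{\pi}{2m}-2k-b. \tag{6.1}$$

*Proof.* On $\operatorname{lin}\Delta$ we have $\sum x_i=0$ and $|x|^2=\frac12\sum x_i^2$. From $c_n^2=1/(2+2\cos(\pi/n))$ we obtain
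$$1-2c_n^2=\frac1{2+g(n)},\qquad 1-4c_m^2=-\tan^2\frac\pi{2m}.$$
Put $w_i:=2+g(n_i)$ for $1\le i\le k$, and $w_i:=1$ for $i>k$. Then
$$2q_{\mathbf n}(x)=\sum_{i\ge1}\frac{x_i^2}{w_i}-\tan^2\frac\pi{2m}\,\Big(\sum_{i\ge1}x_i\Big)^2 .$$
By the Cauchy–Schwarz inequality, the first sum is at least $(\sum_{i\geq1} x_i)^2/\sum w_i$, with equality at $x_i=w_i$. So the form is positive definite exactly when $\sum w_i<\cot^2(\pi/2m)$. This is (6.1). ∎

**Theorem 6.2.** *There is an absolute constant $C$ so that, for all $d\geq2$,*
$$\log_2M_d\ge(3/2)^{\,d/3-C\sqrt d}.$$

*Proof.* Let $k\ge200$, and let $m$ be the least integer with $\cot^2(\pi/2m)>2k$. Choose the integer $b\ge0$ so that
$$\rho_0:=\cot^2(\pi/2m)-2k-b\in(0,1].$$
Since $\cot^2(\pi/2m)=4m^2/\pi^2+O(1)$, the minimality of $m$ gives $b=O(\sqrt k)$.

For $i=1,\dots,k$, let $n_i$ be the least $n\ge3$ with $g(n)<\rho_{i-1}$, and put $\rho_i:=\rho_{i-1}-g(n_i)>0$. As $g(3)=1$, we have $n_i\ge4$.

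We first show that a family starts at $n_k$. By Proposition 6.1, the form belonging to $(m,m,n_1,\dots,n_k)$ is positive definite. It remains so when its last subtracted term is omitted. Hence
$$S:=W(\Delta,x_0,x_0,x_1,\dots,x_{k-1};\,m,m,n_1,\dots,n_{k-1})$$
is a regular-faced polytope of dimension $3k+b+2$. Let $\chi$ be the layering of $S$ induced by $x_k$, and let $h$ be its height. By (2.1), $h>c_n$ holds exactly when the form belonging to $(m,m,n_1,\dots,n_{k-1},n)$ is positive definite. By Proposition 6.1, this means $g(n)<\rho_{k-1}$. So the family of $(S,\chi)$ starts at $n_k$, and
$$M_{3k+b+4}\ge n_k .$$

We now estimate $n_k$. On $[0,\pi/3]$ the derivative of $\sec t$ is at most $4t$. By the minimality of $n_i$,
$$\rho_i\le g(n_i-1)-g(n_i)\le\frac{4\pi^2}{n_i(n_i-1)^2}\le\frac{8\pi^2}{n_i^3}.$$
On the other hand, $\rho_i>g(n_{i+1})\ge\pi^2/(2n_{i+1}^2)$. Therefore
$$\frac{n_{i+1}}{16}>\Big(\frac{n_i}{16}\Big)^{3/2}.$$
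For $n<32$ we have $g(n)>1/200$, while $\sum g(n_i)<1$. So $n_i\ge32$ for some $i\le200$, and it follows that
$$\log_2n_k\ge(3/2)^{k-200}.$$

For large $d$ we may choose $k=d/3-O(\sqrt d)$ with $3k+b+4\le d$. The result follows from the monotonicity of $M_d$, after enlarging $C$ to cover the remaining values of $d$. ∎

**Corollary 6.3.** *For all large $d$ there is a regular-faced $d$-polytope of width $w$ with*
$$\log_2(1/w)\ge(3/2)^{d/3-O(\sqrt d)}.$$

*Proof.* In the notation of the previous proof, $h\le c_{n_k-1}$. The polytope $W(S,\chi;n_k)$ lies between two parallel hyperplanes at distance
$$\sqrt{h^2-c_{n_k}^2}\le\sqrt{c_{n_k-1}^2-\tfrac14}=\tfrac12\tan\frac{\pi}{2(n_k-1)}.$$
Multiplying by unit segments to reach dimension $d$ does not increase the width. ∎

## 7. The number of regular-faced polytopes

Let $f_d(x)$ be the number of regular-faced $d$-polytopes with at most $x$ vertices. The set $\mathcal D_d$ is not known in general, but only its simplest members affect the leading term of $f_d$.

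**Theorem 7.1.** *Let $r\ge1$. As $x\to\infty$,*
$$f_{2r}(x)\sim\frac{x(\log x)^{r-1}}{r!\,(r-1)!},\qquad f_{2r+1}(x)\sim\frac12\sum_{k=0}^{3}\binom rk\cdot\frac{x(\log x)^{r-1}}{r!\,(r-1)!}.$$

*Proof.* For fixed $L$, the number of ordered $r$-tuples of integers $n_i\ge L$ with product at most $y$ is asymptotic to $y(\log y)^{r-1}/(r-1)!$. This follows by induction on $r$. Tuples with an entry below $L$, or with two equal entries, contribute a term of smaller order.

By Theorem 4.6 and Proposition 2.1, we may therefore disregard the data with fewer than $r$ layerings. We may also assume that the $n_i$ are large and distinct.

If $d=2r$, then $S$ is a point and $W$ is a product of $r$ polygons. Each such product arises from $r!$ tuples.

If $d=2r+1$, then $S$ is a unit segment and $W$ has $2n_1\cdots n_r$ vertices. Let $k$ be the number of nonconstant layerings. Then $q_\infty(x)=(1-k/4)|x|^2$, so exactly the values $k\le\min\{3,r\}$ occur.

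Replacing $\chi_i$ by $1-\chi_i$ only rotates $W$. So $W$ is determined by the $k$ sizes with nonconstant layering and the $r-k$ other sizes. Conversely, $W$ determines both sets. Its $2$-faces with more than four sides give the sizes, and $\chi_i$ is constant exactly when all the $n_i$-gons are translates of one another.

The value $k$ therefore contributes asymptotically
$$\frac1{k!\,(r-k)!}\cdot\frac x2\cdot\frac{(\log x)^{r-1}}{(r-1)!}.$$
Summing over $k$ gives the result. ∎

## 8. Examples of families

**Example 8.1.** For $d=4$ the polytope $S$ is a regular polygon. Constant layerings give the products of two polygons. Nonconstant layerings exist only on the square and the triangle, with heights $1$ and $\sqrt3/2$. These give the prisms over antiprisms, and the polytopes spanned by an $n$-gonal prism and a turned $n$-gon (cf. [5]). Both heights exceed $c_3$, so $M_3=M_4=3$.

**Example 8.2.** The pentagonal pyramid, layered into base and apex, has height $1/(2\cos(\pi/10))=c_5$. Its family of $5$-polytopes starts at $n=6$. Hence $M_5\ge6$.

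**Example 8.3.** Take $m=5$, $k=4$ and $b=1$ in Section 6. Since $\cot^2(\pi/10)=5+2\sqrt5$, we have $\rho_0=2\sqrt5-4$. The greedy choice gives
$$(n_1,n_2,n_3,n_4)=(4,10,28,193),$$
with $\rho_1\approx0.0579224$, $\rho_2\approx0.0064602$ and $\rho_3\approx0.0001326$. So a family of regular-faced $17$-polytopes starts at $n=193$.

## References

[1] A. D. Alexandrov, *Convex Polyhedra*, Springer, 2005.

[2] L. E. Dickson, Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors, *Amer. J. Math.* 35 (1913), 413–422.

[3] B. Grünbaum and N. W. Johnson, The faces of a regular-faced polyhedron, *J. London Math. Soc.* 40 (1965), 577–586.

[4] N. W. Johnson, Convex polyhedra with regular faces, *Canad. J. Math.* 18 (1966), 169–200.

[5] R. Klitzing, Convex segmentochora, *Symmetry Cult. Sci.* 11 (2000), 139–181.

[6] M. Self, Convex polytopes with regular 2-faces: infinite families and finitely many exceptions, arXiv:2612.03237 (2026).

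[7] J. J. Sylvester, On a point in the theory of vulgar fractions, *Amer. J. Math.* 3 (1880), 332–335.

[8] V. A. Zalgaller, *Convex Polyhedra with Regular Faces*, Consultants Bureau, 1969.
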